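# The fast radiation limit for a two-level gas: all finite-energy data, sharp rate, and uniformity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous hard-sphere Boltzmann system for a two-level gas coupled to photons, when radiation acts on a fast time scale $\varepsilon$. Demattè derived the limit equation and justified it on bounded time intervals, for data of small energy close to radiative equilibrium. We prove the limit for every nonnegative integrable datum of positive mass and finite energy, uniformly on $[0,\infty)$. After subtraction of the initial layer, the error is at most
$$Ce^{-\gamma t}\int f^{\rm in}\langle v\rangle^2\min(1,\varepsilon\langle v\rangle)\,dv,$$
where $f^{\rm in}$ is the total initial gas density. The constants depend on the datum only through its conserved quantities. The rate is $O(\varepsilon)$ if the third moment is finite, and it is optimal. We also prove exponential convergence to equilibrium, both for the limit equation and uniformly for small $\varepsilon$.

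## 1. Setting and results

### 1.1 The model

The model goes back to Rossani, Spiga and Monaco [RSM]. We use the form given in [JV, D]. Fix an energy gap $\Delta>0$ and a coupling constant $\alpha>0$, called $\varepsilon_0$ and $C_0$ in [D]. The measure on $S^2$ has mass one.

For $j\in\{-1,0,1\}$, written $-,0,+$ in subscripts, put
$$r_j=\big(\tfrac14|v-v_*|^2+j\Delta\big)_+^{1/2},\qquad v',v_*'=\tfrac{v+v_*}2\pm r_j\sigma,\qquad d\Gamma_j=r_j\,d\sigma\,dv\,dv_*.$$
In an integral against $d\Gamma_j$, primes refer to that value of $j$. Write $\{\varphi\}=\varphi'+\varphi'_*-\varphi-\varphi_*$. Thus $\{|v|^2\}=2j\Delta$ holds $d\Gamma_j$-a.e.

Exchanging primed and unprimed velocities sends $d\Gamma_j$ to $d\Gamma_{-j}$. This follows in polar coordinates from $r_js^2ds=sr_j^2dr_j$, where $s=|v-v_*|/2$. We call this property *reversibility*. Define
$$\int G_j(g,h)\varphi\,dv=\int gh_*\varphi'\,d\Gamma_j,\qquad \nu_j[h](v)=\int r_jh_*\,dv_*.$$
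The operator $G_j$ is symmetric. By reversibility, $G_j(g,h)$ is the function $\iint r_{-j}g'h'_*\,d\sigma dv_*$, with primes of type $-j$.

The unknown $U=(f_1(v),f_2(v),q(n))$, with $v\in\mathbb R^3$ and $n\in S^2$, consists of the densities of ground-state molecules, excited molecules and photons. Set
$$f=f_1+f_2,\qquad \rho_i=\int f_i,\qquad I=\int q,\qquad N=\rho_2+I.$$
The system of [D] is
$$\dot U=K(U)+\varepsilon^{-1}\mathcal R(U),\qquad U(0)=U^{\rm in},\tag{1}$$
where $K=(K_1,K_2,0)$ and
$$\begin{aligned}
K_1&=2\big(G_0(f_1,f)-f_1\nu_0[f]\big)+2\alpha\big(G_+(f_1,f_2)-f_1\nu_-[f_1]\big)+\alpha\big(G_-(f_1,f_1)-f_1\nu_+[f_2]\big),\\
K_2&=2\big(G_0(f_2,f)-f_2\nu_0[f]\big)+\alpha\big(G_-(f_1,f_1)-f_2\nu_+[f_1]\big),\\
\mathcal R&=\big((1+I)f_2-If_1,\ \ If_1-(1+I)f_2,\ \ (1+q)\rho_2-q\rho_1\big).
\end{aligned}$$
Its invariants are
$$\rho=\int f,\qquad \rho u=\int vf,\qquad E=\int|v|^2f+2\Delta N.$$

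Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|g\|_k=\int|g|\langle v\rangle^k$. We also write $\|\cdot\|_k$ for the sum norm on products such as $X_k=L^1_k\times L^1_k\times L^1(S^2)$ and $Y_k=L^1_k\times\mathbb R$. In particular, $\|\cdot\|_2$ is the energy norm used in [D]. The $L^2$ norm is always written $\|\cdot\|_{L^2}$.

### 1.2 The limit equation

Radiation conserves the *slow variable* $z=(f,N)$. Given $\rho>0$, define smooth, strictly increasing, nonnegative functions $J,p,\lambda$ of $N\ge0$ by
$$J+\rho p=N,\qquad p=\frac J{1+2J},\qquad \lambda=\frac p{1-p}.$$
The radiative equilibrium with slow variable $z$ is $\mathcal E(z)=((1-p)f,\,pf,\,J)$. Put
$$Q_j(g,h)=2G_j(g,h)-g\nu_j[h]-h\nu_j[g],\qquad \mathbf Q_j(g,h)=\Big(Q_j(g,h),\,-j\!\int gh_*\,d\Gamma_j\Big).$$
Every solution of (1) satisfies
$$\dot z=\mathbf Q_0(f,f)+\alpha\mathbf Q_-(f_1,f_1)+\alpha\mathbf Q_+(f_1,f_2).\tag{2}$$
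Substituting $U=\mathcal E(z)$ gives the limit equation
$$\dot z=\mathcal F(z):=\sum_ja_j(N)\mathbf Q_j(f,f),\qquad a_0=1,\quad a_-=\alpha(1-p)^2,\quad a_+=\lambda a_-,\tag{3}$$
with datum $z^{\rm in}=(f^{\rm in},N^{\rm in})$. In the variables $\lambda$ and $F=f/(1+\lambda)$, this is Demattè's equation. We write $\bar U(t)=\mathcal E(z(t))$.

By reversibility, for a test function $\varphi$ and $\chi\in\mathbb R$,
$$\langle\mathcal F(z),(\varphi,\chi)\rangle=\tfrac12\int(ff_*-f'f'_*)\{\varphi\}\,d\Gamma_0+a_-\!\int(ff_*-\lambda f'f'_*)(\{\varphi\}+\chi)\,d\Gamma_-.\tag{4}$$

The equilibrium is $z_\infty=(M,N_\infty)$, with $U_\infty=\mathcal E(z_\infty)$, where
$$M=\rho(\beta/\pi)^{3/2}e^{-\beta|v-u|^2},\qquad \lambda(N_\infty)=e^{-2\beta\Delta}.$$
As $\beta$ increases, its energy decreases strictly from $\infty$ to $\rho|u|^2$. Hence the invariants determine $\beta$. We have $K(U_\infty)=0$.

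A *solution* of (1) is a nonnegative $U\in C([0,\infty);X_2)\cap C^1([0,\infty);X_0)$ satisfying the equation, with $\|f(t)\|_4$ locally bounded on the open interval $(0,\infty)$. Solutions of (3) are defined in the same way with $Y_k$. These classes contain the solutions considered in [D], and their members conserve $\rho,u,E$.

The *initial layer* $U^L$ solves $\dot U^L=\mathcal R(U^L)$ with $U^L(0)=U^{\rm in}$.

### 1.3 Previous results

To my knowledge, the best result on this limit is Demattè's [D, Theorems 1.2 and 4.1]. She proves that $\sup_{s\le t\le T}\|U^\varepsilon-\bar U\|_2\to0$ for $0<s<T<\infty$, under the following assumptions:

- $U^{\rm in}$ is a small, strictly positive perturbation of a radiative equilibrium;
- that equilibrium has energy at most $1/2$, in her normalization;
- it has a finite fourth moment and a Gaussian lower bound.

Her proof yields an error of order $\sqrt\varepsilon$ locally in time. The long-time behaviour of (3) is left open for hard spheres. For truncated kernels, [D, §5] states weak convergence to equilibrium without a rate. That section also reports convergence to equilibrium for (1) at fixed $\varepsilon$.

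For the classical elastic equation, exponential relaxation is due to Arkeryd [Ar] and, with the sharp rate, to Mouhot [M1] and Lu–Mouhot [LM]. Those results do not cover (1) or (3).

### 1.4 New results

Define
$$\omega(t)=\int f^{\rm in}\langle v\rangle^2\min(1,t\langle v\rangle)\,dv.$$
The function $\omega$ is nondecreasing, $\omega(t)/t$ is nonincreasing, and $\omega(t)\to0$ as $t\to0$. For $0\le\theta\le1$,
$$\rho\min(1,t)\le\omega(t)\le t^\theta\|f^{\rm in}\|_{2+\theta}.$$

**Theorem 1.** Fix $\rho>0$, $u\in\mathbb R^3$ and $E>\rho|u|^2$. There are $C,\gamma,\varepsilon_*>0$, depending only on $\rho,u,E,\alpha,\Delta$, with the following property. For every nonnegative $U^{\rm in}\in X_2$ with these invariants, (1) and (3) have unique solutions $U^\varepsilon$ and $z$. For all $0<\varepsilon\le\varepsilon_*$ and $t\ge0$,
$$\operatorname{err}_\varepsilon(t):=\big\|U^\varepsilon(t)-\bar U(t)-\big(U^L(t/\varepsilon)-\bar U(0)\big)\big\|_2\le C\omega(\varepsilon)e^{-\gamma t},\tag{5}$$
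$$\|U^L(t/\varepsilon)-\bar U(0)\|_2\le Ce^{-\gamma t/\varepsilon}\|U^{\rm in}-\bar U(0)\|_2,\tag{6}$$
$$\|U^\varepsilon(t)-U_\infty\|_2+\|\bar U(t)-U_\infty\|_2\le Ce^{-\gamma t}.\tag{7}$$

No smallness, closeness, lower bound, entropy bound or extra moment is assumed. Population inversion, $\rho_2>\rho_1$, is allowed. The long-time constants come from a compactness argument and are not explicit.

**Theorem 2 (sharpness).**

(a) For every datum with $N^{\rm in}\ne N_\infty$, there are $0<s<T$ and $c>0$ such that $\sup_{[s,T]}\operatorname{err}_\varepsilon\ge c\varepsilon$ for small $\varepsilon$.

(b) For each $\theta\in(0,1)$, there is a datum with $\sup_t\operatorname{err}_\varepsilon(t)\asymp\omega(\varepsilon)\asymp\varepsilon^\theta$.

(c) For each positive function $\psi$ with $\psi(\varepsilon)\to0$, there is a datum in $X_2$ with $\limsup_{\varepsilon\to0}\sup_t\operatorname{err}_\varepsilon(t)/\psi(\varepsilon)=\infty$.

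### 1.5 Method and tools

In suitable variables, the radiative relaxation is a triangular system that is damped for all data (§4). This removes the smallness assumptions. The rate comes from the moment bound $\|f(t)\|_3\le C\omega(t)/t$ for $t\le1$ (§§3 and 5). Uniformity in time comes from global attraction for (3) and a linear estimate that gains one moment (§§6–8).

Several ideas are adapted from the elastic theory:

- Povzner's inequality, Di Blasio's weighted $L^1$ estimate, and the finite-energy uniqueness argument of Mischler–Wennberg [MW];
- regularization by the iterated gain term [Ab], and compactness of the gain term [L];
- the splitting that transfers a spectral gap to weighted $L^1$ [M1, GMM].

We prove the versions we need. We quote three classical facts.

**(F1)** If $0\le f\in L^1_2$, $f\neq0$, and $ff_*=f'f'_*$ holds $d\Gamma_0$-a.e., then $f$ is a Maxwellian. See [V, HL].

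**(F2)** [M2, Theorem 1.1] For $\varphi\in L^2(\langle v\rangle M)$, let $\varphi^\perp$ be its component orthogonal to $1,v,|v|^2$ in $L^2(M)$. Then $\int MM_*\{\varphi\}^2d\Gamma_0\ge c\int M\langle v\rangle|\varphi^\perp|^2$.

**(F3)** (J.-L. Lions; [B, Theorem 10.9].) Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Hilbert triple. Suppose $L:\mathcal V\to\mathcal V'$ is bounded and $-\langle L\xi,\xi\rangle\ge c\|\xi\|_{\mathcal V}^2-C\|\xi\|_{\mathcal H}^2$. For $g\in L^2(0,T;\mathcal V')$, the problem $\dot\xi=L\xi+g$, $\xi(0)=0$, has a solution in $L^2(\mathcal V)\cap H^1(\mathcal V')\cap C(\mathcal H)$.

From now on $\varepsilon\le1$. Constants $C,c$ depend only on $\rho,u,E,\alpha,\Delta$, the moment order, and any displayed subscripts. In §§2–3 they are locally uniform in the invariants. We write $m_k(t)=\|f(t)\|_k$. The conservation laws bound $m_2,N,I$ and $J$.

## 2. Collision estimates

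Both $r_j$ and $\langle v'\rangle$ are at most $C(\langle v\rangle+\langle v_*\rangle)$. Hence
$$\|G_j(g,h)\|_k+\|g\nu_j[h]\|_k+\|\mathbf Q_j(g,h)\|_k\le C\big(\|g\|_{k+1}\|h\|_0+\|g\|_0\|h\|_{k+1}\big).\tag{8}$$
In particular, $\|K\|_k\le Cm_{k+1}$.

Next, $|r_j-|v|/2|\le C\langle v_*\rangle$, so $\langle v'\rangle\le\frac12\big|v+|v|\sigma\big|+C\langle v_*\rangle$. As a function of $\sigma$, the quantity $\frac14\big|v+|v|\sigma\big|^2$ is uniformly distributed on $[0,|v|^2]$. Therefore
$$\int\langle v'\rangle^kd\sigma\le\frac2{k+2}\langle v\rangle^k+C\big(\langle v\rangle^{k-1}\langle v_*\rangle+\langle v_*\rangle^k\big).\tag{9}$$
For $k\ge3$ we have $4/(k+2)<1$, and Young's inequality gives
$$r_j\int\big(\langle v'\rangle^k+\langle v'_*\rangle^k-\langle v\rangle^k+\langle v_*\rangle^k\big)d\sigma\le-c\langle v\rangle^{k+1}+C\big(\langle v\rangle^k\langle v_*\rangle+\langle v_*\rangle^{k+1}\big).\tag{10}$$
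Applying this with the larger velocity in the role of $v$, we get
$$r_j\int\{\langle\cdot\rangle^k\}\,d\sigma\le-c\big(\langle v\rangle^{k+1}+\langle v_*\rangle^{k+1}\big)+C\big(\langle v\rangle^k\langle v_*\rangle+\langle v\rangle\langle v_*\rangle^k\big).\tag{11}$$

**Lemma 3.** Let $\mathcal C$ be either $(K_1,K_2)$ or the scalar operator $g\mapsto\sum_ja_jQ_j(g,g)$ with fixed coefficients $a_0=1$ and $0\le a_\pm\le\alpha$. For nonnegative $g,\tilde g$, put $h=g-\tilde g$ and
$$\mathcal S_k=\sum_i\int\big(\mathcal C_i(g)-\mathcal C_i(\tilde g)\big)\operatorname{sgn}(h_i)\langle v\rangle^k.$$
Then
$$\mathcal S_2\le C\big(\|g+\tilde g\|_2\|h\|_1+\|g+\tilde g\|_3\|h\|_0\big).$$
If $k\ge3$, both total masses equal $\rho$, and $\|g+\tilde g\|_{k+1}\le A$, then
$$\mathcal S_k\le-c\|h\|_{k+1}+C_A\|h\|_0.$$

*Proof.* The weak form of $\mathcal C$ is a nonnegative combination of terms
$$\int g_a(v)g_b(v_*)\big(\varphi_{a'}(v')+\varphi_{b'}(v'_*)-\varphi_a(v)-\varphi_b(v_*)\big)d\Gamma_j.\tag{12}$$
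All elastic terms $(a,b)\to(a,b)$ occur, with coefficient one. For $(K_1,K_2)$, the remaining terms are $(1,1)\to(1,2)$ with $j=-1$ and $(1,2)\to(1,1)$ with $j=1$.

Write $g_ag_{b*}-\tilde g_a\tilde g_{b*}=h_ag_{b*}+\tilde g_ah_{b*}$ and take $\varphi_i=\operatorname{sgn}(h_i)\langle v\rangle^k$. The first product contributes at most
$$\int|h_a|g_{b*}\big(\langle v'\rangle^k+\langle v'_*\rangle^k-\langle v\rangle^k+\langle v_*\rangle^k\big)d\Gamma_j.$$
The second product is symmetric. For $k=2$ the bracket is at most $C\langle v_*\rangle^2$, which gives the first claim.

For $k\ge3$, apply (10) and keep the negative terms from elastic collisions. Absorb $\|h\|_k$ using $\|h\|_k\le\delta\|h\|_{k+1}+C_\delta\|h\|_0$. ∎

We also use two elementary facts about nonnegative, locally absolutely continuous functions.

**(R)** If $y'\le A-y^2/B$ on $(0,T]$, then $y(t)\le B/t+\sqrt{AB}$. Indeed, the right side and its time translates are supersolutions.

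**(G)** Suppose that, on $[\tau,T]$ with $\tau>0$,
$$x'\le Ay+\phi_0,\qquad y'\le Ay+\mu x+\phi_2,\qquad 0\le\mu(t)\le A/t,\qquad\phi_0,\phi_2\ge0.$$
Then, with all integrals over $[\tau,T]$,
$$\sup y\le e^{(A+A^2)T}\Big(y(\tau)+\int\phi_2+\Big(x(\tau)+\int\phi_0\Big)\int\mu\Big).$$
To see this, insert $x(t)\le x(\tau)+\int\phi_0+At\sup_{[\tau,t]}y$ into the second inequality and apply Gronwall's lemma.

## 3. Moments and well-posedness

**Lemma 4.** Every solution of (1) or (3) satisfies the following, uniformly in $\varepsilon$.

(a) If $k\ge3$ and $m_{k+1}$ is locally bounded on $(0,\infty)$, then
$$m_k'\le C-cm_{k+1},\qquad m_k(t)\le C(1+t^{2-k}).$$

(b) $\|z(t)-z^{\rm in}\|_0\le Ct$ and $\|z(t)-z^{\rm in}\|_2\le C\omega(t)$.

(c) For $0<\tau\le1$,
$$\sup_{t\ge\tau}m_3(t)\le C\frac{\omega(\tau)}\tau,\qquad\int_\tau^Tm_4\le C_T\frac{\omega(\tau)}\tau.$$

*Proof.* (a) Equations (2) and (11) give $m_k'\le Cm_k-cm_{k+1}$. Interpolation absorbs the first term. Hölder's inequality gives $m_{k+1}\ge cm_k^{(k-1)/(k-2)}$, and the bound follows by ODE comparison.

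(b) The first bound follows from (8). For the second, consider first (1). Using $I(t)$ from the given solution, let $(g_1,g_2)$ solve
$$\varepsilon\dot g_2=Ig_1-(1+I)g_2=-\varepsilon\dot g_1,\qquad g_i(0)=f_i^{\rm in}.$$
This linear system preserves positivity, and $g_1+g_2=f^{\rm in}$. Since $K_i\ge-C\langle v\rangle f_i$, comparison gives $f_i\ge e^{-Ct\langle v\rangle}g_i$. Therefore
$$\sum_i\|f_i-g_i\|_2=2\sum_i\|(g_i-f_i)_+\|_2+\int(f-f^{\rm in})\langle v\rangle^2\le C\omega(t).\tag{13}$$
Here the last integral equals $2\Delta(N^{\rm in}-N)=O(\min(1,t))$. This proves (b) for (1). For (3), use $f\ge e^{-Ct\langle v\rangle}f^{\rm in}$ in the same way.

(c) By (b), for $t\le\tau$,
$$\int f(t)\langle v\rangle^2\min(1,\tau\langle v\rangle)\le B:=C\omega(\tau).$$
Splitting at $\langle v\rangle=1/\tau$ and using Cauchy–Schwarz on the tail gives $m_3\le B/\tau+(Bm_4)^{1/2}$. By (a), the function $y=(m_3-B/\tau)_+$ satisfies $y'\le C-cy^2/B$ on $(0,\tau]$.

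Now (R) and $\omega(\tau)/\tau\ge\rho$ give $m_3(\tau)\le C\omega(\tau)/\tau$. Both claims follow from $m_3'\le C-cm_4$ and $m_4\ge m_3$. ∎

**Proposition 5.** Equation (1) has a unique solution, and it belongs to $C^1((0,\infty);X_k)$ for every $k$. The layer $U^L$ exists globally and is nonnegative.

*Proof.* Fix $\varepsilon$. For two solutions, put $x=\|U-\tilde U\|_0$ and $y=\|U-\tilde U\|_2$. The map $\mathcal R$ is Lipschitz on bounded subsets of $X_0$ and of $X_2$. By (8) and Lemma 3,
$$x'\le C_\varepsilon y,\qquad y'\le C_\varepsilon y+C(m_3+\tilde m_3)x.\tag{14}$$
By (13), $\|U(t)-U^{\rm in}\|_2\le C_\varepsilon\omega(t)$. Use this on $[0,\tau]$, and use (G) on $[\tau,T]$. For $\tau\le1/2$ we obtain
$$\sup_{[0,T]}y\le C_{\varepsilon,T}\big(\omega(\tau)+\tilde\omega(\tau)+(y(0)+\tau)\log(1/\tau)\big).\tag{15}$$
Letting $\tau\to0$ proves uniqueness.

For existence, first take compactly supported data. Insert the factor $\mathbf 1_{|v|+|v_*|\le n}$ in each term (12). The resulting operator $K^n$ is a bounded quadratic map on $X_2$. On bounded sets of nonnegative $U$, we have $K^n(U)+\varepsilon^{-1}\mathcal R(U)+AU\ge0$ for large $A$. Picard iteration therefore gives a nonnegative solution $U^n$, which is global by conservation of mass and energy. The same argument without collisions constructs $U^L$.

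Each $U^n$ has compact support in $v$. By (11), $m_k'\le Cm_k$ uniformly in $n$. Moreover, $\|K^n(U^n)-K(U^n)\|_2\le Cm_4/n$. Estimate (14), with this additional source, shows that $(U^n)$ is Cauchy in $C([0,T];X_2)$. Its limit is a solution with all moments finite.

For general data, truncate $f_i^{\rm in}$ to $|v|\le n$. This only decreases $\omega$, so (15) shows that the corresponding solutions are Cauchy. The moment bounds of Lemma 4(a) pass to the limit. Interpolation and (8) give the stated regularity. ∎

## 4. The fast variables

For a solution of (1), with $p=p(N)$ and $J=J(N)$, define
$$W=(\zeta,w,\eta)=(I-J,\ f_2-pf,\ q-J),\qquad\|W\|_k=|\zeta|+\|w\|_k+\|\eta\|_{L^1(S^2)}.$$
Then
$$U=\mathcal E(z)+(-w,w,\eta),\qquad\int w=-\zeta,\qquad(1+2I)p-I=-(1-2p)\zeta.\tag{16}$$
Substitution in (1) gives the exact system
$$\dot W=-\varepsilon^{-1}\mathbb A(U)W+\Phi,\qquad
\mathbb A(U)W=\begin{pmatrix}\big(1+2I+\rho(1-2p)\big)\zeta\\(1+2I)w-(1-2p)f\zeta\\\rho(1-2p)\eta+(1+2q)\zeta\end{pmatrix},\tag{17}$$
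where
$$\Phi=\big(-\dot J,\ K_2-p(K_1+K_2)-\dot pf,\ -\dot J\big),\qquad|\dot J|+|\dot p|\le C\|K\|_0.$$

Regard $\mathbb A(U(t))$ as a given linear operator. It is triangular. Its diagonal entries are bounded below by a positive constant, because $1-2p=(1+2J)^{-1}\ge c$. Solve first for $\zeta$, and then for $w$ and $\eta$. With $\bar m=\sup_{[s,t]}m_k$, every solution of the homogeneous system satisfies
$$\|W(t)\|_k\le Ce^{-c(t-s)/\varepsilon}\big(\|W(s)\|_k+\bar m|\zeta(s)|\big).\tag{18}$$
For the actual solution, Duhamel's formula gives
$$\|W(t)\|_k\le C\bar me^{-c(t-s)/\varepsilon}+C\int_s^te^{-c(t-\tau)/\varepsilon}\big(\|K\|_k+\bar m\|K\|_0\big)d\tau.\tag{19}$$
Apply this with $(k,s)=(1,0)$, $(3,\varepsilon)$ and $(4,1)$. Lemma 4 yields, respectively,
$$\int_0^T\|W\|_1\le C_T\varepsilon,\qquad\int_\varepsilon^T\|W\|_3\le C_T\omega(\varepsilon),\qquad\sup_{t\ge2}\|W\|_4\le C\varepsilon.\tag{20}$$

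The slow variable of $U^L$ is constant. Its fast variable $W^L(t/\varepsilon)$ solves (17) with $\mathbb A(U^L)$ and $\Phi=0$. Thus (18) proves (6).

**Lemma 6.** For all $t\ge0$, $\ \|W(t)-W^L(t/\varepsilon)\|_2\le C\omega(\varepsilon)$.

*Proof.* All layer quantities are evaluated at $t/\varepsilon$. First let $t\le\varepsilon$. Since $\|K\|_0\le C$, Gronwall's lemma gives $\|U^\varepsilon-U^L\|_0\le C\varepsilon$. The function $g_2$ in (13) satisfies
$$\varepsilon\partial_t(g_2-f_2^L)=-(1+2I)(g_2-f_2^L)+(I-I^L)(f^{\rm in}-2f_2^L).$$
Hence $|g_i-f_i^L|\le C\varepsilon f^{\rm in}$ for $i=1,2$. With (13), this gives $\|U^\varepsilon-U^L\|_2\le C\omega(\varepsilon)$, and the claim follows for $t\le\varepsilon$.

For $t\ge\varepsilon$, the difference $Z=W-W^L$ satisfies
$$\dot Z=-\varepsilon^{-1}\mathbb A(U^\varepsilon)Z-\varepsilon^{-1}\big(\mathbb A(U^\varepsilon)-\mathbb A(U^L)\big)W^L+\Phi.$$
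Lemma 4(c) gives $\|\Phi\|_2\le C\omega(\varepsilon)/\varepsilon$. By (16) and Lemma 4(b), the operator norm of $\mathbb A(U^\varepsilon)-\mathbb A(U^L)$ is at most
$$C\big(\|Z\|_2+\omega(t)\big)\le C\big(\|Z\|_2+\omega(\varepsilon)t/\varepsilon\big).$$
Since $\|W^L\|_2\le Ce^{-ct/\varepsilon}$, estimate (18) gives
$$\|Z(t)\|_2\le C\omega(\varepsilon)+C\int_\varepsilon^t\varepsilon^{-1}e^{-cs/\varepsilon}\|Z(s)\|_2\,ds.$$
The weight has bounded integral, so Gronwall's lemma finishes the proof. ∎

## 5. The limit on bounded intervals

From now on, $z^\varepsilon=(f^\varepsilon,N^\varepsilon)$ denotes the slow variable of $U^\varepsilon$. By (2), (16), (8) and $|w|\le f^\varepsilon$,
$$\dot z^\varepsilon=\mathcal F(z^\varepsilon)+\Sigma^\varepsilon,\qquad\|\Sigma^\varepsilon\|_k\le C\big(\|w\|_{k+1}+m_{k+1}\|w\|_0\big).\tag{21}$$
Therefore (20) and Lemma 4 give
$$\int_0^T\|\Sigma^\varepsilon\|_0\le C_T\varepsilon,\qquad\int_\varepsilon^T\|\Sigma^\varepsilon\|_2\le C_T\omega(\varepsilon),\qquad\sup_{t\ge2}\|\Sigma^\varepsilon\|_3\le C\varepsilon.\tag{22}$$

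**Proposition 7.** Equation (3) has a unique solution $z$, and it belongs to $C^1((0,\infty);Y_k)$ for every $k$. For $T\ge3$,
$$\sup_{[0,T]}\big(\|z^\varepsilon-z\|_2+\operatorname{err}_\varepsilon\big)+\|z^\varepsilon(T)-z(T)\|_3\le C_T\omega(\varepsilon).$$

*Proof.* Let $0\le\varepsilon'\le\varepsilon$, where $z^0$ denotes any solution of (3) and $\Sigma^0=0$. Put $\xi=z^\varepsilon-z^{\varepsilon'}$. The coefficients $a_j$ of the two solutions differ by at most $C\|\xi\|_0$. Thus (8) and Lemma 3 give
$$\begin{aligned}
\tfrac d{dt}\|\xi\|_0&\le C\|\xi\|_2+\|\Sigma^\varepsilon-\Sigma^{\varepsilon'}\|_0,\\
\tfrac d{dt}\|\xi\|_2&\le C\|\xi\|_2+\mu\|\xi\|_0+\|\Sigma^\varepsilon-\Sigma^{\varepsilon'}\|_2,
\end{aligned}\tag{23}$$
where $\mu$ is a constant times the sum of the two third moments.

By Lemma 4(b), $\|\xi\|_0\le C\varepsilon$ and $\|\xi\|_2\le C\omega(\varepsilon)$ on $[0,\varepsilon]$. On $[\varepsilon,T]$ we have both $\mu\le C_T/t$ and $\mu\le C\omega(\varepsilon)/\varepsilon$. Hence (G) and (22) yield
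$$\sup_{[0,T]}\|\xi\|_2\le C_T\omega(\varepsilon).$$

So $(z^\varepsilon)$ is Cauchy as $\varepsilon\to0$. By (8) and (22), its limit solves (3), and it inherits all the moment bounds. Taking $\varepsilon'=0$ proves uniqueness and the estimate for $z^\varepsilon-z$. The estimate for $\operatorname{err}_\varepsilon$ follows from (16) and Lemma 6.

Finally, let $\xi=z^\varepsilon-z$ and $B=C_T\omega(\varepsilon)$. On $[2,T]$, Lemma 3, (22) and $\|\xi\|_3^2\le\|\xi\|_2\|\xi\|_4$ give
$$\tfrac d{dt}\|\xi\|_3\le-c\|\xi\|_4+C\|\xi\|_2+C\varepsilon\le CB-c\|\xi\|_3^2/B.$$
By (R), $\|\xi(T)\|_3\le CB$. ∎

Let $\mathcal Z$ be the set of nonnegative $z\in Y_2$ with invariants $\rho,u,E$. Let $S_t$ be the semiflow of (3) on $\mathcal Z$. Lemma 4(c) gives $m_3(t)\le Cm_3(0)$. The computation (23) also applies to two solutions of (3), so $S_t$ is $Y_2$-continuous on subsets bounded in $Y_3$.

## 6. Uniform attraction to equilibrium

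Put $\operatorname{pot}(g)=\sup_x\int|g(v)|\,|x-v|^{-1}dv$.

**Lemma 8.** For each $j$ and $g,h\in L^1_1$,
$$\operatorname{pot}(G_j(g,h))\le\|g\|_0\|h\|_0,\qquad\|G_j(g,h)\|_{L^2}^2\le C\operatorname{pot}(g)\|g\|_0\|h\|_0^2.$$
If $g,h$ range over a bounded subset of $L^2\cap L^1_2$, then $G_j(g,h)$ ranges over a relatively compact subset of $L^1$.

*Proof.* Let $\mu_{V,r}$ be $r$ times the uniform probability measure on the sphere with centre $V$ and radius $r$. With $V=(v+v_*)/2$,
$$G_j(g,h)=\mathcal T(g\otimes h),\qquad\mathcal TF=\iint F(v,v_*)\,\mu_{V,r_j}\,dv\,dv_*.$$
By Newton's theorem, the potential of $\mu_{V,r}$ is at most one. This proves the first bound.

For independent uniform $\sigma,\tilde\sigma$, the quantity $|r\sigma+\tilde r\tilde\sigma|^2$ is uniform on $[(r-\tilde r)^2,(r+\tilde r)^2]$. Hence $\mu_{0,r}*\mu_{0,\tilde r}$ has density
$$(8\pi|x|)^{-1}\mathbf 1_{|r-\tilde r|<|x|<r+\tilde r}.$$
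Let $\phi_\delta$ be a nonnegative radial mollifier. Newton's theorem gives
$$0\le\langle\phi_\delta*\mu_{V,r},\,\phi_\delta*\mu_{\tilde V,\tilde r}\rangle_{L^2}\le(8\pi|V-\tilde V|)^{-1}.\tag{24}$$
Letting $\delta\to0$, we obtain
$$\|\mathcal TF\|_{L^2}^2\le\frac1{4\pi}\int\frac{|F(v,v_*)|\,|F(\tilde v,\tilde v_*)|}{|v+v_*-\tilde v-\tilde v_*|}.$$
Integrating first in $v$ proves the second bound.

Now restrict $\mathcal T$ to $L^2(B_R\times B_R)$. The right side of (24) is square integrable on $B_R^4$. So the operators $(\phi_\delta*\mathcal T)^*(\phi_\delta*\mathcal T)$ have bounded Hilbert–Schmidt norms. By Fatou's lemma, $\mathcal T^*\mathcal T$ is Hilbert–Schmidt, and $\mathcal T$ is compact into $L^2$. Its outputs are supported in a fixed ball, so it is also compact into $L^1$. The part of $g\otimes h$ outside $B_R\times B_R$ contributes at most $C\|g\|_2\|h\|_2/R$ in $L^1$. This proves the last claim. ∎

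**Proposition 9.** For every $k$, $\ \sup_{z\in\mathcal Z}\|S_tz-z_\infty\|_k\to0$ as $t\to\infty$.

*Proof.* **Step 1: a lower bound on the collision frequency.** Write
$$\partial_tf=2\sum_ja_jG_j(f,f)-\nu f,\qquad\nu=2\sum_ja_j\nu_j[f].$$
We claim that $\nu\ge\nu_*>0$ for $t\ge1$, uniformly over $\mathcal Z$. We have
$$\Theta:=E-\rho|u|^2=\int f|v-u|^2+2\Delta N.$$
If $2\Delta N\ge\Theta/2$, then $a_+\ge c$ and $\nu_+[f]\ge\rho\sqrt\Delta$. Otherwise $\int f|v-u|^2\ge\Theta/2$. In that case the triangle, Jensen and Cauchy–Schwarz inequalities give
$$2\int f_*|v-v_*|\,dv_*\ge\int f|v-u|\ge\frac{(\int f|v-u|^2)^2}{\int f|v-u|^3}\ge c.$$

**Step 2: asymptotic compactness.** For $t\ge1$,
$$f(t)=f(1)e^{-\int_1^t\nu}+2\sum_j\int_1^te^{-\int_s^t\nu}a_jG_j(f,f)(s)\,ds.\tag{25}$$
Call a term *negligible* if its $L^1$ norm is bounded and tends to zero as $t\to\infty$, uniformly over $\mathcal Z$. The first term in (25) is negligible. If $0\le g\le f$ is negligible, then so is $G_j(g,f)$, by (8) and $\|g\|_1^2\le\|g\|_0m_2$. Its contribution to (25) is then negligible too.

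We use Lemma 8 three times.

1. The sum of integrals in (25), denoted $f^{(1)}$, satisfies $0\le f^{(1)}\le f$ and $\operatorname{pot}(f^{(1)})\le C$.
2. Replace $G_j(f,f)$ in those integrals by $G_j(f^{(1)},f)$. The result $f^{(2)}$ satisfies $0\le f^{(2)}\le f$ and $\|f^{(2)}\|_{L^2}\le C$.
3. Replace it instead by $G_j(f^{(2)},f^{(2)})$, which lies in a fixed compact subset of $L^1$. Call the result $f^{(3)}$.

Each difference $f-f^{(i)}$ is negligible.

The functions $\nu(t,\cdot)$ have a common modulus of continuity. Hence the functions $\exp(-\int_s^t(\nu-\nu_*/2))$, for $1\le s\le t$, are bounded by one and equicontinuous. By Arzelà–Ascoli, their products with the elements of a compact subset of $L^1$ form a relatively compact set. The remaining factor $e^{-\nu_*(t-s)/2}$ is integrable, and closed convex hulls of compact sets are compact. So $f^{(3)}(t)$ lies in a fixed compact subset of $L^1$.

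Together with the moment bounds, this shows that every sequence $S_{t_n}z_n$ with $t_n\to\infty$ and $z_n\in\mathcal Z$ has a subsequence converging in every $Y_k$. Let $\mathcal A\subset\mathcal Z$ be the set of such limits. It is compact by a diagonal argument. Considering $S_{t_n\pm t}z_n$ and using continuity gives $S_t\mathcal A=\mathcal A$. By Fatou's lemma and Lemma 8, on $\mathcal A$ we have
$$\operatorname{pot}(f)+\|f\|_{L^2}+\|G_j(f,f)\|_{L^2}\le C.\tag{26}$$
It remains to prove that $\mathcal A=\{z_\infty\}$.

**Step 3: the entropy inequality on $\mathcal A$.** Define
$$H(z)=\int f\log f+\int_0^N\log\lambda(x)\,dx,$$
$$D(z)=\int\big(\sqrt{ff_*}-\sqrt{f'f'_*}\big)^2d\Gamma_0+a_-\!\int\big(\sqrt{ff_*}-\sqrt{\lambda f'f'_*}\big)^2d\Gamma_-.$$
The function $\log\lambda$ is integrable at zero, since $\lambda(x)\sim x/(1+\rho)$. The functional $H$ is continuous on $\mathcal A$, by (26), the moment bounds and $|x\log x|\le C(x^{3/4}+x^{3/2})$. We claim that
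$$H(S_1z)+\int_0^1D(S_tz)\,dt\le H(z)\qquad(z\in\mathcal A).\tag{27}$$

For $0<\delta\le1$, put $f^\delta=f+\delta e^{-|v|^2}$ and $\lambda^\delta=\lambda+\delta$. Define $H^\delta$ using these functions. We have $|\log f^\delta|\le C_\delta\langle v\rangle^2+\sqrt f$. By (26), both $\int G_j(f,f)\sqrt f$ and $\int\langle v\rangle f^{3/2}$ are bounded. Thus the chain rule applies to $H^\delta$, and (4) converges absolutely for $(\varphi,\chi)=(\log f^\delta,\log\lambda^\delta)$.

It follows that $-\frac d{dt}H^\delta$ is the sum of two integrals of $(x-y)\log(x^\delta/y^\delta)$, against $\frac12d\Gamma_0$ and $a_-d\Gamma_-$. Here $x=ff_*$, while $y=f'f'_*$ in the first integral and $y=\lambda f'f'_*$ in the second. The quantities $x^\delta,y^\delta$ are the regularized versions.

Let $\bar x,\bar y$ be their values at $\delta=1$. Then
$$(x-y)\log(x^\delta/y^\delta)\ge x\log(x/\bar y)+y\log(y/\bar x)\ge-\bar x-\bar y,$$
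and this lower bound is integrable. As $\delta\to0$, the lower limit of the integrand is at least $4(\sqrt x-\sqrt y)^2$. Since $H^\delta\to H$, Fatou's lemma proves (27).

**Step 4: identification of $\mathcal A$.** We use the usual invariance principle. Let $z^*$ maximize $H$ on $\mathcal A$, and write $z^*=S_1z$ with $z\in\mathcal A$. By (27), $D(S_tz)=0$ for some $t\in(0,1)$.

By (F1), the gas density at that time is a Maxwellian. The second term of $D$ forces $\lambda=e^{-2\beta\Delta}$, where $\beta$ is the parameter of that Maxwellian. The invariants then give $S_tz=z_\infty$, so $z^*=z_\infty$.

On the other hand, the conservation laws give, for every $z\in\mathcal A$,
$$H(z)-H(z_\infty)=\int f\log\frac fM+\int_{N_\infty}^N\log\frac{\lambda(x)}{\lambda(N_\infty)}\,dx.$$
This is positive unless $z=z_\infty$. Since $z_\infty$ maximizes $H$ on $\mathcal A$, we conclude that $\mathcal A=\{z_\infty\}$. ∎

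## 7. The linearized limit equation

Let $L=\mathcal F'(z_\infty)$. For $\xi=(h,n)$,
$$L\xi=\sum_j\big(2a_j\mathbf Q_j(h,M)+n\,a_j'\mathbf Q_j(M,M)\big).$$
In this section, $a_j$ and $a_j'$ are evaluated at $N_\infty$. We say that $\xi$ has *zero invariants* if
$$\int h=0,\qquad\int vh=0,\qquad\int|v|^2h+2\Delta n=0.$$
Given a starting time $T$ and $\gamma\ge0$, write
$$[\phi]_t=\int_T^te^{\gamma(s-T)}\phi(s)\,ds.$$

**Proposition 10.** There are $C,\gamma_0>0$, independent of $T$, with the following property. Suppose $\xi\in C^1([T,\infty);Y_4)$ has zero invariants and $\dot\xi=L\xi+g$. Then, for $0\le\gamma\le\gamma_0$,
$$e^{\gamma(t-T)}\|\xi(t)\|_3+\big[\|\xi\|_4\big]_t\le C\|\xi(T)\|_3+C\big[\|g\|_3\big]_t.$$

*Proof.* We may take $T=0$.

**Step 1: coercivity in a Hilbert space.** Let $\kappa=\lambda'(N_\infty)/\lambda(N_\infty)>0$. Define $\mathcal H$ and $\mathcal V$ by
$$\|\xi\|_{\mathcal H}^2=\int\frac{h^2}M+\kappa n^2,\qquad\|\xi\|_{\mathcal V}^2=\int\langle v\rangle\frac{h^2}M+\kappa n^2.$$
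By Cauchy–Schwarz, $\mathcal V'$ embeds in every $Y_k$. Put $\varphi=h/M$. Linearizing (4) shows that $-L$ is associated with the symmetric form
$$\mathcal D(\xi)=\tfrac12\int MM_*\{\varphi\}^2d\Gamma_0+a_-\!\int MM_*(\{\varphi\}+\kappa n)^2d\Gamma_-.$$
This form is bounded on $\mathcal V$, by reversibility and $M'M'_*=e^{-2j\beta\Delta}MM_*$. It vanishes on the span of
$$(M,0),\qquad(v_iM,0),\qquad(|v|^2M,\,2\Delta/\kappa).$$
Let $\Pi$ be the $\mathcal H$-orthogonal projection onto this span. The inner products of $\xi$ with these vectors are exactly its invariants.

Suppose $\Pi\xi=0$, and put $\psi=|v-u|^2-3/(2\beta)$. Then
$$\varphi=\varphi^\perp-\frac{2\Delta n}{\int M\psi^2}\,\psi.$$
Since $\{\psi\}=-2\Delta$ holds $d\Gamma_-$-a.e., there we have
$$\{\varphi\}+\kappa n=\{\varphi^\perp\}+\Big(\kappa+\frac{4\Delta^2}{\int M\psi^2}\Big)n.$$
By (F2), the first term of $\mathcal D$ controls $\int M\langle v\rangle|\varphi^\perp|^2$. The last identity then shows that $\mathcal D$ controls $n^2$. Consequently, for every $\xi\in\mathcal V$,
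$$\mathcal D(\xi)\ge c\|(1-\Pi)\xi\|_{\mathcal V}^2.\tag{28}$$

**Step 2: splitting.** Let $\bar\nu=2\sum_ja_j\nu_j[M]$, so that $\bar\nu\asymp\langle v\rangle$, and let $\Lambda\xi=(\bar\nu h,n)$. Write $L=-\Lambda+L_{\rm hi}+L_{\rm lo}$, where
$$L_{\rm hi}\xi=(L+\Lambda)(h\mathbf 1_{|v|>R},0),\qquad L_{\rm lo}\xi=(L+\Lambda)(h\mathbf 1_{|v|\le R},n).$$
By (9) with $k=3$,
$$\|(L+\Lambda)(h,0)\|_3\le\tfrac45\|\bar\nu h\|_3+C\|h\|_3.$$
We can therefore fix $R$ so that
$$\|L_{\rm hi}\xi\|_3\le\tfrac9{10}\|\Lambda\xi\|_3.\tag{29}$$
We also have
$$\|L_{\rm lo}\xi\|_{\mathcal H}\le C\|\xi\|_0.\tag{30}$$
Indeed, $MM_*\le CM'$ in every collision, so
$$M^{-1/2}|G_j(h\mathbf 1_{|v|\le R},M)|\le C\,G_j(M^{1/2},|h|\mathbf 1_{|v|\le R}).$$
By Lemma 8, the right side has $L^2$ norm at most $C\|h\|_0$. The other terms in the first component of $L_{\rm lo}\xi$ are bounded pointwise by $C\|\xi\|_0\langle v\rangle M$. The scalar component is at most $C\|\xi\|_0$.

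**Step 3: the estimate.** First solve
$$\dot\xi_1=(-\Lambda+L_{\rm hi})\xi_1+g,\qquad\xi_1(0)=\xi(0).$$
We have $\int_0^\infty\|\Lambda e^{-t\Lambda}x\|_3dt=\|x\|_3$. By (29), the Duhamel map is therefore a contraction for the norm $\int_0^t\|\Lambda\xi_1\|_3\,ds$. Its fixed point lies in $W^{1,1}_{\rm loc}(Y_3)\cap L^1_{\rm loc}(Y_4)$ and satisfies
$$\tfrac d{dt}\|\xi_1\|_3\le-\tfrac1{10}\|\Lambda\xi_1\|_3+\|g\|_3.$$
So $\xi_1$ obeys the asserted estimate for small $\gamma$.

Next, by (28), (30) and (F3), solve
$$\dot\xi_2=L\xi_2+L_{\rm lo}\xi_1,\qquad\xi_2(0)=0.$$
The difference $x=\xi-\xi_1-\xi_2$ solves $\dot x=Lx$ with $x(0)=0$, in $W^{1,1}_{\rm loc}(Y_3)\cap L^1_{\rm loc}(Y_4)$. By (29) and (30), $\frac d{dt}\|x\|_3\le C\|x\|_3$. Hence $\xi=\xi_1+\xi_2$.

The invariants of $\xi_2$ are minus those of $\xi_1$, so $\|\Pi\xi_2\|_{\mathcal H}\le C\|\xi_1\|_3$. Combining this with the energy estimate for $(1-\Pi)\xi_2$ and (28), we get
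$$\|\xi_2(t)\|_4\le C\|\xi_2(t)\|_{\mathcal H}\le C\|\xi_1(t)\|_3+C\int_0^te^{-c(t-s)}\|\xi_1(s)\|_3\,ds.$$
For $\gamma\le c/2$, the estimate for $\xi_1$ implies the same estimate for $\xi_2$. ∎

## 8. Proof of Theorem 1

Well-posedness and (6) have been proved. On any fixed interval $[0,T]$, (5) follows from Proposition 7, and (7) follows from the conservation laws. It remains to treat large times. All moments are uniformly bounded for $t\ge1$.

**Step 1: both solutions stay near equilibrium.** For every $\delta>0$ there are $T\ge3$ and $\varepsilon_*>0$, independent of the datum, such that
$$\|z^\varepsilon(t)-z_\infty\|_4+\|z(t)-z_\infty\|_4\le\delta\qquad(t\ge T,\ \varepsilon\le\varepsilon_*).\tag{31}$$
To prove this, use Proposition 9 to choose $T_1\ge3$ such that $S_{T_1}\mathcal Z$ lies in a small $Y_2$-neighbourhood of $z_\infty$. For $t\ge T:=T_1+1$, restart Proposition 7 at time $t-T_1\ge1$. The new datum has bounded third moment, so
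$$\|z^\varepsilon(t)-S_{T_1}z^\varepsilon(t-T_1)\|_2\le C_{T_1}\varepsilon.$$
Interpolation with the sixth moments gives (31).

By (8), $\mathcal F$ is $C^2$ from a neighbourhood of $z_\infty$ in $Y_4$ to $Y_3$, with bounded second derivative. For $x,y$ within distance $\delta$ of $z_\infty$,
$$\|\mathcal F(x)-\mathcal F(y)-L(x-y)\|_3\le C\delta\|x-y\|_4.$$
Fix $\delta$ so that this term can be absorbed in Proposition 10. This also fixes $T$. By (21), for both $\xi=z^\varepsilon-z_\infty$ and $\xi=z^\varepsilon-z$,
$$e^{\gamma(t-T)}\|\xi(t)\|_3+\big[\|\xi\|_4\big]_t\le C\|\xi(T)\|_3+C\big[\|W\|_4\big]_t.\tag{32}$$
For $\xi=z-z_\infty$ the same estimate holds without $W$. This proves (7) for $\bar U$.

**Step 2: the fast variables.** Put $\Omega_k=\|U^\varepsilon-U_\infty\|_k$. Since $K(U_\infty)=0$, we have $\|K(U^\varepsilon)\|_k\le C\Omega_{k+1}$. For small $\gamma$, estimate (19) gives
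$$\big[\|W\|_4\big]_t\le C\varepsilon+C\varepsilon[\Omega_5]_t.\tag{33}$$
This loses one moment, which we recover from the full system.

**Step 3: recovering the moment.** Let $p=p(N^\varepsilon)$ and $h=(f_1-(1-p)M,\ f_2-pM)$. By (16), the first component of $\mathcal R(U^\varepsilon)$ is
$$(1+I)h_2-Ih_1-(1-2p)\zeta M.$$
The part involving $h$ is dissipative:
$$\big((1+I)h_2-Ih_1\big)(\operatorname{sgn}h_1-\operatorname{sgn}h_2)\le0.$$
Moreover,
$$\|K(\mathcal E(M,N^\varepsilon))\|_4+|\dot p|+|\dot J|\le C\Omega_1.$$
Apply Lemma 3 with $k=4$ to the gas components of $U^\varepsilon$ and $\mathcal E(M,N^\varepsilon)$. Together with (17), this gives
$$\tfrac d{dt}\|h\|_4\le-c\|h\|_5+C\Omega_1+2\|M\|_4\frac{|\zeta|}\varepsilon,\qquad\tfrac d{dt}|\zeta|\le-\frac{|\zeta|}\varepsilon+C\Omega_1.$$

The singular terms cancel in $y=\|h\|_4+2\|M\|_4|\zeta|$. Since $\Omega_5\le\|h\|_5+C\Omega_0$, we obtain
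$$y'\le-c\Omega_5+C\Omega_1.$$
We also have $y\le C\Omega_5$ and, by (16), $\Omega_1\le C(\|z^\varepsilon-z_\infty\|_4+\|W\|_4)$. Fix $\gamma>0$ small, independently of $\varepsilon$. Integrating and using (32) and (33) gives
$$e^{\gamma(t-T)}y(t)+[\Omega_5]_t\le C+C\big[\|W\|_4\big]_t\le C+C\varepsilon[\Omega_5]_t.$$
Decrease $\varepsilon_*$ to absorb the last term. Then, for all $t\ge T$,
$$y(t)\le Ce^{-\gamma t},\qquad\big[\|W\|_4\big]_t\le C\varepsilon.$$

**Step 4: conclusion.** Now (32) and Proposition 7 give
$$\|z^\varepsilon(t)-z_\infty\|_3\le Ce^{-\gamma t},\qquad\|z^\varepsilon(t)-z(t)\|_3\le C\omega(\varepsilon)e^{-\gamma t}\qquad(t\ge T).$$
Since $K$ depends only on the gas components,
$$\|K(U^\varepsilon)\|_2\le C\big(\|h\|_3+|N^\varepsilon-N_\infty|\big)\le Ce^{-\gamma t}\qquad(t\ge1).$$
Use (19) with $(k,s)=(2,1)$, and use (18) for the layer. We obtain
$$\|W(t)\|_2+\|W^L(t/\varepsilon)\|_2\le C\varepsilon e^{-\gamma t}\qquad(t\ge T).$$
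By (16), these estimates prove (5) and (7). ∎

## 9. Proof of Theorem 2

**(a)** The function $N(t)$ of the limit solution is continuous and tends to $N_\infty\neq N^{\rm in}$. Choose $0<s<T$ with $J(N(s))\ne J(N(T))$. By Theorem 1, $|I^\varepsilon(T)-I^\varepsilon(s)|\ge c$ for small $\varepsilon$.

The first line of (17) gives $\varepsilon|\dot I^\varepsilon|\le C|\zeta|$. The quantity $\zeta$ is a Lipschitz function of $U$ that vanishes at $\bar U$. Hence
$$c\varepsilon\le C\int_s^T\|U^\varepsilon-\bar U\|_2\,dt.$$
By (6), the layer correction is $o(\varepsilon)$ on $[s,T]$. This proves (a).

**(b) and (c).** Let $0\le b_i\le1/2$ for $i\ge1$, with $0<\sum4^ib_i<\infty$. Let $B_i$ be the ball with centre $(2^i,0,0)$ and radius $b_i$. Take
$$f_1^{\rm in}=\sum_{i:\,b_i>0}b_i\frac{\mathbf 1_{B_i}}{|B_i|},\qquad f_2^{\rm in}=0,\qquad q^{\rm in}=1.$$
Then $p_0:=p(N^{\rm in})>0$. We claim that, for small $\varepsilon$,
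$$\sup_t\operatorname{err}_\varepsilon(t)\ge c\,4^ib_i\qquad\text{whenever }R:=2^i\ge1/\varepsilon.\tag{34}$$

Fix a small $\tau>0$ and consider $0\le t\le t_*:=\tau/R$. For $v\in B_i$,
$$2\nu_j[g](v)=R\int g+O(\|g\|_1).$$

For the full system, $\partial_tf_1\ge-C(\langle v\rangle+\varepsilon^{-1})f_1$. Hence $\rho_1\ge\rho-C\tau$, and $f_1\ge(1-C\tau)f^{\rm in}$ on $B_i$. On $B_i$, the loss term in the equation for $f^\varepsilon$ is therefore at least
$$\big(2\nu_0[f^\varepsilon]+2\alpha\nu_-[f_1]\big)f_1\ge R\big(\rho(1+\alpha)-C\tau-C/R\big)f^{\rm in}.$$
By the potential bound in Lemma 8, the gain term has integral at most $Cb_i$ over $B_i$. Thus
$$\int_{B_i}f^\varepsilon(t_*)\le b_i\big(1-\tau\rho(1+\alpha)+C\tau^2+C/R\big).$$

For the limit equation, $\sum_ja_j=1+\alpha(1-p)$ and $|p(t)-p_0|\le C/R$. Dropping the gain term gives
$$\int_{B_i}f(t_*)\ge b_i\big(1-\tau\rho(1+\alpha-\alpha p_0)-C/R\big).$$
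Subtracting, and using $1/R\le\varepsilon$,
$$\int_{B_i}(f-f^\varepsilon)(t_*)\ge b_i\big(\tau\rho\alpha p_0-C\tau^2-C\varepsilon\big).$$
This is at least $cb_i$ if we choose first $\tau$ and then $\varepsilon$ small. The two gas components of the layer correction sum to zero, so $\operatorname{err}_\varepsilon\ge\|f^\varepsilon-f\|_2$. This proves (34).

For (b), take $b_i=2^{-(2+\theta)i}$. Then
$$\omega(\varepsilon)\asymp\sum_i2^{-\theta i}\min(1,\varepsilon2^i)\asymp\varepsilon^\theta.$$
Combine (5) with (34) for the least admissible $i$.

For (c), choose $i_1<i_2<\dots$ with $\psi(2^{-i_l})\le4^{-l}$. Put $b_{i_l}=2^{-l}4^{-i_l}$, and let all other $b_i$ vanish. At $\varepsilon=2^{-i_l}$, (34) gives $\sup_t\operatorname{err}_\varepsilon(t)/\psi(\varepsilon)\ge c2^l$. ∎
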